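\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bC}{\boldsymbol{C}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bL}{\boldsymbol{L}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bh}{\boldsymbol{h}}
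\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bone}{\boldsymbol{1}}
\newcommand{\bzero}{\boldsymbol{0}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\bgamma}{\boldsymbol{\gamma}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\PF}{Perron-Frobenius\ }
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Prob}{P}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\Large Strong Laws for Urn Models with Arbitrary\\[3pt] Nonnegative Replacement Matrices}

\bigskip
\textbf{Abstract}
\end{center}
We study urns with finitely many colors whose replacements are random, nonnegative and of finite mean. Neither balance nor any structure of the mean replacement matrix is assumed. We find the almost sure order of every color count. We then give a necessary and sufficient condition for all the counts, scaled by $N^{\alpha}\log^{\beta}N$ with exponents read from the mean matrix, to converge almost surely to positive limits. The condition involves only the replacements inside certain diagonal blocks, and it is strictly weaker than the $L\log L$ condition. The limits are expressed through \PF eigenvectors and a random vector which has a density. For bounded replacements we also prove convergence of moments, with the exact range of exponents for the blocks which generate the random limits. The results extend the strong laws of Dasgupta and Maulik for balanced urns and of Janson for triangular urns.

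\bigskip

\section{Introduction}\label{sec: intro}

An urn holds balls of the colors $1,\ldots,D$. Its composition after $N$ trials is the row vector $\bC_N$, whose coordinates, the counts, need not be integers. The vector $\bC_0$ is nonrandom and has positive coordinates. Each color $i$ has an activity $a_i\ge0$, not all of them zero, and a random replacement row $\bR_i=(R_{ij})_j$. At the $N$-th trial the color $i$ is drawn with probability proportional to $a_iC_{N-1,i}$, and an independent copy of $\bR_i$ is added to the urn. Our only standing assumption is
\begin{equation}\label{eq: standing}
R_{ij}\ge0\quad\text{and}\quad \E R_{ij}<\infty\qquad\text{for all } i,j.
\end{equation}
We call the urn balanced if all activities are one and every replacement row adds up to one.

To keep track of the trials we adjoin a color $*$, the \emph{counter}, with $a_*=0$, initial count $1$ and $R_{i*}=1$ for every $i$. Put $q_{ij}=a_i\E R_{ij}$ and $\bQ=((q_{ij}))$. After a permutation of the colors, $\bQ$ is block upper triangular with blocks $\bQ_{lk}$, and each diagonal block $\bQ_k=\bQ_{kk}$ is irreducible or the scalar zero; see Lemma~1.2 of \citet{DM}. The blocks are numbered $1,\ldots,K$, followed by the block $*$ formed by the counter. The part of a vector $\bx$ in the $k$-th block is $\bx^{(k)}$. The \emph{character} $\mu_k$ is the \PF eigenvalue of $\bQ_k$, or $0$ if $\bQ_k=0$. A block $l<k$ is a \emph{parent} of $k$ if $\bQ_{lk}\ne\bzero$. The next definition is taken from \citet{DM}.

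\begin{defn}\label{def: rate}
Let $(\alpha,\beta)$ be the lexicographically largest rate pair of a parent of $k$, or $(-\infty,0)$ if $k$ has no parent. The \emph{rate pair} $(\alpha_k,\beta_k)$ is $(\mu_k,0)$, $(\alpha,\beta+1)$ or $(\alpha,\beta)$ according as $\mu_k>\alpha$, $\mu_k=\alpha$ or $\mu_k<\alpha$.
\end{defn}

Thus $\alpha_k$ is the largest character on a path of blocks ending at $k$, and $\beta_k+1$ is the largest number of blocks of that character on such a path. In particular, $\alpha_*$ is the spectral radius of $\bQ$, and $\beta_*\ge1$ if $\alpha_*=0$. Define
\begin{equation}\label{eq: d}
d_{N,k}=\begin{cases}
N^{\alpha_k/\alpha_*}\left(\alpha_*^{-1}\log N\right)^{\beta_k-\beta_*\alpha_k/\alpha_*},&\text{if }\alpha_*>0,\\
N^{\beta_k/\beta_*},&\text{if }\alpha_*=0.
\end{cases}
\end{equation}
We say that \emph{the strong law holds} if, almost surely, $\bC_N^{(k)}/d_{N,k}$ converges for every $k\le K$ to a vector with finite and positive coordinates.

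For irreducible urns the strong law goes back to \citet{AK}, and finite means are now known to suffice \citep{Z,GM}. For reducible balanced urns with nonrandom replacements, \citet{G} treated the counts of order $N$, \citet{BDM} the triangular case and \citet{DM} the general case. The main theorem of the last paper gives almost sure and $L^2$ convergence and identifies the limits, under an extra assumption which links blocks of equal character. Without balance, \citet{J06} described the two color triangular urns. \citet{Z} obtained the limit of $\bC_N/N$ under the $L\log L$ condition when the mean matrix has a positive right eigenvector. For diagonal urns the role of this condition was studied by \citet{A} and \citet{ZHCC}.

The closest work is that of \citet{J24}. His Theorem~1.8, with its extension in an appendix, is the strong law for triangular urns whose replacements have a finite moment of some order $p>1$. He leaves open the extension to general urns (Remark~1.12), the sufficiency of $L\log L$ (Remark~2.1), and the convergence of moments for some class of unbalanced urns. Moment bounds for urns balanced in expectation have since been given by \citet{De}.

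We determine exactly when the strong law holds under~\eqref{eq: standing}. The answer depends on how much certain blocks are slowed down by the tails of their own replacements. Put $f_k(s)=s^{\beta_k}e^{\alpha_ks}$ for $s\ge1$.

\begin{defn}\label{def: delay}
The block $k$ is \emph{driving} if $\mu_k=\alpha_k>0$. A driving block is \emph{primary} if $\beta_k=0$ and \emph{resonant} if $\beta_k\ge1$. For a driving block, let $\mu_k(y)$ be the \PF eigenvalue of the matrix $\bQ_k(y)$ with entries $a_i\E[R_{ij}\wedge y]$, where $i,j$ run over the block. The \emph{delay} of the block is
\[
H_k(s)=\int_1^s\left(\frac{\mu_k}{\mu_k(f_k(u))}-1\right)du,\qquad s\ge1.
\]
\end{defn}

If $\alpha_*>0$, fix a primary block $m$ and put $H=H_m$. The condition~(H) consists of two requirements.
\begin{itemize}
\item[(H1)] For each primary block $k$, the difference $H_k(s)-H(s)$ has a finite limit as $s\to\infty$.
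\item[(H2)] For each resonant block $k$, the function $\exp\{\mu_k(H_k-H)\}$ is regularly varying at infinity with an index $\theta_k>-\beta_k$.
\end{itemize}
The choice of $m$ is immaterial. If $\alpha_*=0$, there is no driving block, the condition is void and we put $H=0$.

Our main result, Theorem~\ref{thm: main}, states that \emph{the strong law holds if and only if} (H) \emph{holds}, and it identifies the limits. The $L\log L$ condition inside the driving blocks implies (H), which answers the first two questions of Janson for nonnegative replacements. It is not necessary, and a resonant block which violates it may keep its rate while the limiting constants change. When (H) fails, we still obtain the exact order of every count, although it can happen that no nonrandom scaling gives convergence. We further show that the random limits have densities, which proves a conjecture of \citet{Z}. Finally, we prove convergence of moments for unbalanced urns with bounded replacements. Urns from which balls may be removed, which \citet{J24} also considers, are not treated here.

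The proofs use the embedding of \citet{AK}, with a counter as in \citet{J24}. Rates of the form $f_k$ are familiar from the work of \citet{KS} on decomposable Galton-Watson processes. Truncating the offspring at the size of the population is a classical device in the Seneta-Heyde theory of branching processes with finite mean; see \citet{Ho} and \citet{AH}. We truncate each color at its own level, given by a system of differential equations. The fluctuations are then controlled by a quadratic form borrowed from the relative entropy method of \citet{MMP}. One maximal inequality obtained in this way serves for all urns.

Section~\ref{sec: aux} contains this inequality, and Section~\ref{sec: rates} deduces the orders of the counts. In Section~\ref{sec: delay} we study the differential equations. The main theorem is proved in Section~\ref{sec: main}, and moments are treated in Section~\ref{sec: mom}.

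\section{Notations and some auxiliary results}\label{sec: aux}

From now on the colors include the counter. Inequalities between vectors or matrices are coordinatewise, and a positive vector has all coordinates strictly positive. We write $i\preceq j$ if $(\bQ^n)_{ij}>0$ for some $n\ge0$. The letters $A$ and $\delta$ denote positive constants which may change from line to line. Until Section~\ref{sec: mom} they depend only on the activities and the laws of the replacements. We write $f\asymp g$ if $f/g$ is eventually bounded away from $0$ and $\infty$.

If $\mu_k>0$, then $\bpi^{(k)}$ and $\bzeta^{(k)}$ are the positive left and right \PF eigenvectors of $\bQ_k$, with $\bpi^{(k)}\bone=\bpi^{(k)}\bzeta^{(k)}=1$. If $\mu_k=0$, both are the scalar one.

Let $\mathcal P_i$ be independent Poisson random measures on $(0,\infty)^2\times[0,\infty)^{D+1}$ with intensities $a_i\,du\,dv\,\Prob(\bR_i\in d\br)$. The urn in continuous time is the solution of
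\[
\bX(t)=\bX(0)+\sum_i\int \br\,1\{u\le t,\ v\le X_i(u-)\}\,\mathcal P_i(du,dv,d\br),\qquad \bX(0)=\bC_0.
\]
It does not explode, since the means are finite. If $\tau_N$ is the time of its $N$-th jump, we may take $\bC_N=\bX(\tau_N)$, and $X_*(\tau_N)=N+1$. The process is increasing in $t$ and in the initial state. It has the branching property: the process started from $\bx+\bx'$ has the law of the sum of independent processes started from $\bx$ and $\bx'$.

The \emph{scale} $\bc(t)$ is the solution of
\begin{equation}\label{eq: scale}
c_j'(t)=\sum_i c_i(t)\,a_i\E[R_{ij}\wedge c_j(t)],\qquad c_j(0)=1.
\end{equation}
The right side is locally Lipschitz and of linear growth in $\bc$, so the solution is unique, global and nondecreasing. Let $\bB(t)$ have the entries $b_{ij}(t)=a_i\E[R_{ij}\wedge c_j(t)]$, and denote its blocks by $\bB_{lk}(t)$ and $\bB_k(t)$. Then $\bB(t)$ is nondecreasing, is at most $\bQ$, and has the same zero entries as $\bQ$. Let $\bPhi(s,t)$ be the propagator of the linear equation
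\begin{equation}\label{eq: linear}
\by'(t)=\by(t)\bB(t),
\end{equation}
so that $\by(t)=\by(s)\bPhi(s,t)$. The scale is a solution of~\eqref{eq: linear}, and
\begin{equation}\label{eq: sandwich}
e^{(t-s)\bB(s)}\le\bPhi(s,t)\le e^{(t-s)\bQ},\qquad s\le t.
\end{equation}

\begin{lem}\label{lem: scale}
The scale has the following properties.
\begin{enumerate}
\item If $i\preceq j$, then $c_i\le Ac_j$.
\item We have $c_j'\le Ac_j$, and $a_ic_i\le Ac_j'$ whenever $q_{ij}>0$. If $j$ lies in a block of positive character, then $c_j'\ge\delta c_j$.
\item If the $j$-th column of $\bQ$ is zero, then $c_j\equiv1$. Otherwise $c_j(t)\to\infty$. Hence $\bB(t)\to\bQ$.
\item If $j$ lies in the block $k$, then $t^{-1}\log c_j(t)\to\alpha_k$.
\end{enumerate}
\end{lem}

\begin{proof}
The $(i,j)$-th entries of $e^{\bB(0)}$ and $e^{\bQ}$ are positive exactly when $i\preceq j$. By~\eqref{eq: sandwich}, $c_j(t+1)$ therefore lies between two constant multiples of $\sum_{i\preceq j}c_i(t)$. This gives (i) for $t\ge1$, and on $[0,1]$ it is trivial. Parts (ii) and (iii) follow from (i) and $c_ib_{ij}(0)\le c_j'\le\sum_ic_iq_{ij}$.

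The restriction of $\bQ$ to $\{i:i\preceq j\}$ has spectral radius $\alpha_k$, which gives the upper bound in (iv). For the lower bound we may assume $\alpha_k>0$. Take a block $l$ of character $\alpha_k$ which leads to $k$. We have $\bc^{(l)}(t)\ge\bc^{(l)}(s)e^{(t-s)\bB_l(s)}$, and the \PF eigenvalue of $\bB_l(s)$ tends to $\alpha_k$ as $s\to\infty$. Now use (i).
\end{proof}

Put $\|\bx\|_t=\max_j|x_j|/c_j(t)$ and
\[
\varepsilon(s)=\sum_{i,j:\,q_{ij}>0}\ \int_{c_j(s)}^\infty\frac{\E[(R_{ij}\wedge y)^2]}{y^2}\,dy.
\]
Since $\int_0^\infty(r\wedge y)^2y^{-2}dy=2r$, the assumption~\eqref{eq: standing} and Lemma~\ref{lem: scale}(iii) give $\varepsilon(s)\to0$ as $s\to\infty$. The next lemma is the main probabilistic estimate.

\begin{lem}\label{lem: max}
Start $\bX$ at time $s$ from a state $\bx$ with $\bzero\le\bx\le L\bc(s)$. Then, for every $\eta>0$,
\[
\Prob\Big(\sup_{t\ge s}\|\bX(t)-\bx\bPhi(s,t)\|_t>\eta\Big)\le AL(1+\eta^{-2})\,\varepsilon(s).
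\]
\end{lem}

\begin{proof}
Drive a second process $\widetilde\bX$, also started from $\bx$ at time $s$, by the same Poisson measures, but let a point $(u,v,\br)$ add only $r_j\wedge c_j(u)$ balls of color $j$. Then
\[
\widetilde\bX(t)=\bx+\int_s^t\widetilde\bX(u)\bB(u)\,du+\bM(t),
\]
where $\bM$ is a compensated jump martingale. Thus $\E\widetilde\bX(t)=\bx\bPhi(s,t)\le L\bc(t)$. The two processes agree until a replacement is actually truncated. By Lemma~\ref{lem: scale}(ii), the expected number of truncations is at most
\[
L\sum_{i,j}\int_s^\infty a_ic_i\Prob(R_{ij}>c_j)\,dt\le AL\sum_{i,j:\,q_{ij}>0}\int_{c_j(s)}^\infty\Prob(R_{ij}>y)\,dy\le AL\varepsilon(s).
\]
So it is enough to treat $\widetilde\bX$. The same change of variable bounds the quadratic variations:
\begin{equation}\label{eq: qv}
\E\int_s^\infty\frac{d[M_j]}{c_j^2}\le L\sum_i\int_s^\infty a_ic_i\,\frac{\E[(R_{ij}\wedge c_j)^2]}{c_j^2}\,dt\le AL\varepsilon(s).
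\end{equation}

By linearity, $\widetilde\bX(t)-\bx\bPhi(s,t)$ is a sum of one term for each block $k$. This term $\bZ$ solves $d\bZ=\bZ\bB\,dt+d\widehat\bM$ with $\bZ(s)=\bzero$, where $\widehat\bM$ is $\bM$ with the coordinates outside the block $k$ set to zero. Fix $k$, put $z_j=Z_j/c_j$, and let $z^\sharp$ be the supremum of $|z_j(t)|$ over $t\ge s$ and $j$ in the block $k$. The process $\bZ$ vanishes on the earlier blocks. On the set $J$ of later colors,
\[
\bZ_J'=\bZ_J\bB_{JJ}+\bZ^{(k)}\bB_{kJ},\qquad \bc_J'\ge\bc_J\bB_{JJ}+\bc^{(k)}\bB_{kJ}.
\]
The matrices are nonnegative, so variation of constants gives $|\bZ_J|\le z^\sharp\bc_J$. It remains to prove
\begin{equation}\label{eq: within}
\Prob(z^\sharp>\eta)\le AL\eta^{-2}\varepsilon(s).
\end{equation}

In the rest of the proof, $i$ and $j$ run over the block $k$. Fix $T>s$, let $\bPhi_k$ be the $k$-th diagonal block of $\bPhi$, and put $\bphi(t)=\bPhi_k(t,T+1)\bone$. Then $\bphi'=-\bB_k\bphi$. For $t\le T$ we have $\bphi(t)=\bPhi_k(t,t+1)\bphi(t+1)$, and all entries of $\bPhi_k(t,t+1)$ lie between two positive constants by~\eqref{eq: sandwich}. Together with Lemma~\ref{lem: scale}(i), this shows that the weights in
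\[
\mathcal E(t)=\frac{\sum_jc_j\phi_jz_j^2}{\sum_jc_j\phi_j}
\]
are bounded below on $[s,T]$ by a constant $\delta$ which does not depend on $s$ or $T$.

Since $c_j'\ge\sum_ic_ib_{ij}$, the denominator is nondecreasing. Apart from the terms in $dM_j$ and $d[M_j]$, the derivative of the numerator $\sum_j\phi_jZ_j^2/c_j$ is
\[
-\sum_{i,j}c_ib_{ij}\phi_jz_i^2+2\sum_{i,j}c_ib_{ij}\phi_jz_iz_j-\sum_jc_j'\phi_jz_j^2
\le-\sum_{i,j}c_ib_{ij}\phi_j(z_i-z_j)^2\le0.
\]
By It\^o's formula, $\mathcal E(t)$ is therefore at most a local martingale starting from $0$ plus $\sum_j\int_s^tc_j^{-2}d[M_j]$. Localization, Fatou's lemma and~\eqref{eq: qv} give $\E\mathcal E(\tau)\le AL\varepsilon(s)$ for every stopping time $\tau\le T$. Take for $\tau$ the minimum of $T$ and the first time at which some $|z_j|$ exceeds $\eta$, and let $T\to\infty$. This proves~\eqref{eq: within}.
\end{proof}

\section{Rates of color counts}\label{sec: rates}

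We first show that, with no assumption beyond~\eqref{eq: standing}, the process follows a solution of the linear equation.

\begin{thm}\label{thm: shadow}
Almost surely, $X_j(t)\asymp c_j(t)$ for every color $j$, and there is a solution $\by$ of~\eqref{eq: linear}, depending on the sample point, such that $X_j(t)/y_j(t)\to1$ for every $j$.
\end{thm}

\begin{proof}
Let $L=\max_jX_j(0)$, so that $\bX(0)\le L\bc(s)$ for every $s$. As $\bX$ is homogeneous in time, Lemmas~\ref{lem: max} and~\ref{lem: scale}(ii) show that, with probability at least $1-AL\varepsilon(s)$,
\[
\bX(t)\le(L+1)\bc(s+t)\le(L+1)e^{As}\bc(t)\qquad\text{for all }t\ge0.
\]
Letting $s\to\infty$, we get $\sup_t\|\bX(t)\|_t<\infty$ almost surely.

For the lower bound, let $b=\min_jX_j(0)\in(0,1]$. If the $j$-th column of $\bQ$ is zero, then $X_j\ge b=bc_j$. Otherwise $X_j(t)\to\infty$, because every active color is drawn infinitely often. Hence, for each $s$, the first time $\tau$ at which $\bX(\tau)\ge b\bc(s)$ is finite. After $\tau$ the process dominates one started from $b\bc(s)$. Apply Lemma~\ref{lem: max} to the latter with $\eta=b/2$. With probability at least $1-Ab^{-2}\varepsilon(s)$,
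\[
\bX(\tau+t)\ge\tfrac b2\,\bc(s+t)\ge\tfrac b2\,e^{-A\tau}\bc(\tau+t)\qquad\text{for all }t\ge0.
\]
Letting $s\to\infty$ proves the first assertion.

By the upper bound, the Markov property and Lemma~\ref{lem: max}, the quantity $\sup_{t\ge s}\|\bX(t)-\bX(s)\bPhi(s,t)\|_t$ tends to $0$ in probability as $s\to\infty$, and hence almost surely along a subsequence. Consider the vector space of functions on which the seminorm $\limsup_{t\to\infty}\|\,\cdot\,\|_t$ is finite. It contains the solutions of~\eqref{eq: linear}, and almost surely $\bX$ is at distance zero from them. They form a subspace of finite dimension, so the distance is attained. Thus $\|\bX(t)-\by(t)\|_t\to0$ for some solution $\by$, and the lower bound completes the proof.
\end{proof}

This gives the orders of the counts in discrete time. The case $\alpha_*=0$ will be covered by Theorem~\ref{thm: main}.

\begin{cor}\label{cor: order}
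Let $\alpha_*>0$ and define $t_N$ by $c_*(t_N)=N+1$. Then almost surely $C_{N,j}\asymp c_j(t_N)$ for every color $j$. In particular, $\log C_{N,j}/\log N\to\alpha_k/\alpha_*$ for $j$ in the block $k$.
\end{cor}

\begin{proof}
Let $\Sigma$ be the sum of the $c_i$ over the blocks of positive character. By Lemma~\ref{lem: scale}(ii), $\Sigma\le Ac_*'$ and $\int_0^t\Sigma\le A\Sigma(t)$. For a color $j$ of character zero we have $c_j(t)\le1+A\sum_{i<j}\int_0^tc_i$. By induction, $c_j\le A\Sigma$ for all $j$, and so $c_*'\ge\delta c_*$. Since $c_*(\tau_N)\asymp X_*(\tau_N)=c_*(t_N)$, the sequence $\tau_N-t_N$ is almost surely bounded. As $c_j'\le Ac_j$, we get $C_{N,j}\asymp c_j(\tau_N)\asymp c_j(t_N)$. The last claim follows from Lemma~\ref{lem: scale}(iv).
\end{proof}

\section{Delays of the driving blocks}\label{sec: delay}

The arguments in this section are deterministic. We fix a solution $\by$ of~\eqref{eq: linear} with $y_j\asymp c_j$ for all $j$, and consider only large times. Here $H$ may be any nondecreasing $C^1$ function on $[1,\infty)$ with $H(1)=0$ and $H'\to0$. Every delay is such a function. Put
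\[
t(s)=s-1+H(s),
\]
and let $s(t)$ be the inverse function, so that $s'(t)\to1$. We study the vectors
\[
\bv_k(t)=\frac{\by^{(k)}(t)}{f_k(s(t))}.
\]
The $k$-th block of~\eqref{eq: linear} reads $(\by^{(k)})'=\by^{(k)}\bB_k+\bg$, with the inflow $\bg=\sum_{l<k}\by^{(l)}\bB_{lk}$. We shall use a standard fact on linear equations. If $\bv'=\bv\bD(t)+\bh(t)$, where $\bh(t)\to\bh$, $\bD(t)\to\bD$, and all eigenvalues of $\bD$ have negative real part, then
\begin{equation}\label{eq: stable}
\bv(t)\to-\bh\bD^{-1}.
\end{equation}

Let $k$ be a driving block, and drop the index from $\bpi^{(k)}$ and $\bzeta^{(k)}$. Let $\bzeta(t)$ be the right \PF eigenvector of $\bB_k(t)$ with $\bpi\bzeta(t)=1$, so that $\bzeta(t)\to\bzeta$. Define
\[
z(t)=\by^{(k)}(t)\bzeta(t),\qquad x(s)=\frac{z(t(s))}{f_k(s)},\qquad w(s)=\int_{f_k(s)}^{z(t(s))}\frac{\mu_k}{\mu_k(v)}\,\frac{dv}v.
\]
Both limits of integration tend to infinity and $\mu_k(v)\to\mu_k$. Hence
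\begin{equation}\label{eq: wx}
w(s)=(1+o(1))\log x(s).
\end{equation}

\begin{lem}\label{lem: scalar}
Let $k$ be a driving block. There is a function $e$, integrable at infinity, such that, with $\bg$ and $z$ evaluated at $t(s)$,
\begin{equation}\label{eq: scalar}
\frac d{ds}\big[w+\mu_k(H_k-H)\big]=e(s)+(1+o(1))\frac{\bg\bzeta}{z}-(1+o(1))\frac{\beta_k}s
\end{equation}
almost everywhere. Further, if $\bg=o(z)$, then $\by^{(k)}/z\to\bpi$.
\end{lem}

\begin{proof}
Let $\lambda(t)$ be the \PF eigenvalue of $\bB_k(t)$. Then
\[
\frac{z'}z=\mu_k(z)+e_0+\frac{\bg\bzeta(t)}z,\qquad e_0=\big(\lambda(t)-\mu_k(z)\big)+\frac{\by^{(k)}\bzeta'(t)}z.
\]
We claim that $e_0$ is integrable. The matrices between $\bB_k(0)$ and $\bQ_k$ form a compact convex set of irreducible matrices. On this set the normalized \PF eigenvector is smooth, hence Lipschitz. The entries of $\bB_k(t)$ are locally Lipschitz, monotone and bounded. So $\bzeta'$ is integrable, and so is the second term of $e_0$.

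For the first term, fix a color $j$ of the block. There is $L>1$ such that $z$ and all $c_i$ of the block eventually lie in $[c_j/L,Lc_j]$. The \PF eigenvalue is monotone in the matrix, so $|\lambda(t)-\mu_k(z)|\le\mu_k(Lc_j)-\mu_k(c_j/L)$. As $c_j'\ge\delta c_j$, the integral of this bound is at most
\[
\frac1\delta\int_1^\infty\big(\mu_k(Lv)-\mu_k(v/L)\big)\frac{dv}v\le\frac{2\mu_k\log L}\delta.
\]
This proves the claim.

Now $t'(s)=1+H'$, $f_k'/f_k=\mu_k+\beta_k/s$ and $\mu_k/\mu_k(f_k)=1+H_k'$. Therefore
\[
w'=\mu_k(1+H')+\frac{\mu_k(1+H')}{\mu_k(z)}\left(e_0+\frac{\bg\bzeta(t)}z\right)-(1+H_k')\left(\mu_k+\frac{\beta_k}s\right),
\]
which is~\eqref{eq: scalar}.

Finally, suppose $\bg=o(z)$. The vector $\bp=\by^{(k)}/(\by^{(k)}\bzeta)$ is bounded and satisfies $(\bp-\bpi)'=(\bp-\bpi)(\bQ_k-\mu_k\bI)+o(1)$. The difference $\bp-\bpi$ lies in the invariant hyperplane $\{\bx:\bx\bzeta=0\}$, on which all eigenvalues of $\bQ_k-\mu_k\bI$ have negative real part. By~\eqref{eq: stable}, $\bp\to\bpi$.
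\end{proof}

\begin{prop}\label{prop: ode}
Let $(\alpha,\beta)$ be as in Definition~\ref{def: rate}.
\begin{enumerate}
\item Let $k$ be primary. Then $\bv_k$ has a finite positive limit if and only if $H_k-H$ has a finite limit. The limit of $\bv_k$ is then a multiple of $\bpi^{(k)}$.
\item Let $\mu_k\le\alpha$, and suppose that $\bv_l$ has a finite positive limit $\bu_l$ for each parent $l$ of $k$. Put
\begin{equation}\label{eq: gamma}
\bgamma_k=\sum_{l<k:\ (\alpha_l,\beta_l)=(\alpha,\beta),\ \bQ_{lk}\ne\bzero}\bu_l\bQ_{lk}.
\end{equation}
If $k$ is not resonant, then $\bv_k$ has a finite positive limit. If $k$ is resonant, it has one if and only if $k$ satisfies {\rm(H2)}. With $\theta_k=0$ when $\mu_k=0$, the limit is
\begin{equation}\label{eq: recursion}
\bu_k=\begin{cases}
\bgamma_k(\alpha\bI-\bQ_k)^{-1},&\text{if }\mu_k<\alpha,\\[4pt]
\dfrac{\bgamma_k\bzeta^{(k)}}{\beta_k+\theta_k}\,\bpi^{(k)},&\text{if }\mu_k=\alpha.
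\end{cases}
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(i) Every parent $l$ has $\alpha_l<\mu_k$. By Lemma~\ref{lem: scale}(iv), $\bg/z$ decays exponentially. Since $\beta_k=0$, Lemma~\ref{lem: scalar} shows that $w+\mu_k(H_k-H)$ converges and that $\by^{(k)}/z\to\bpi$. The assertion follows from~\eqref{eq: wx}.

(ii) We have $\bg/(s^\beta e^{\alpha s})\to\bgamma_k$, and $\bgamma_k$ is nonnegative and nonzero. If $\mu_k<\alpha$, then
\[
\bv_k'=\bv_k\big(\bQ_k-\alpha\bI+o(1)\big)+\bgamma_k+o(1),
\]
and~\eqref{eq: stable} gives the limit. It is positive because all entries of $(\alpha\bI-\bQ_k)^{-1}$ are positive. If $\mu_k=\alpha=0$, the block is a single color whose derivative is asymptotic to $\bgamma_ks^{\beta_k-1}$, and we integrate.

Let $k$ be resonant, and put $\gamma=\bgamma_k\bzeta>0$. Then~\eqref{eq: scalar} becomes
\begin{equation}\label{eq: resonant}
\frac d{ds}\big[w+\mu_k(H_k-H)\big]=e(s)+\frac1s\left(\frac{\gamma+o(1)}{x(s)}-\beta_k+o(1)\right).
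\end{equation}
Suppose that $\bv_k$ has a finite positive limit. Then $x$ has a finite positive limit $x_\infty$, and $w$ converges. By~\eqref{eq: resonant},
\begin{equation}\label{eq: karamata}
\mu_k(H_k-H)(s)=\eta(s)+\int_1^s\big(\theta+o(1)\big)\frac{du}u,
\end{equation}
where $\eta$ converges and $\theta=\gamma/x_\infty-\beta_k>-\beta_k$. This gives (H2).

Conversely, assume (H2). Karamata's representation theorem \citep[Theorem~1.3.1]{BGT} states that the logarithm of a regularly varying function of index $\theta$ has the form of the right side of~\eqref{eq: karamata}, with $\eta$ convergent. So~\eqref{eq: karamata} holds with $\theta=\theta_k$. Put
\[
W(s)=w(s)+\eta(s)-\eta(\infty)+\int_s^\infty e(u)\,du=w(s)+o(1).
\]
By~\eqref{eq: resonant} and~\eqref{eq: karamata}, $W$ is locally absolutely continuous and
\[
sW'(s)=\frac{\gamma+o(1)}{x(s)}-(\beta_k+\theta_k)+o(1),\qquad \log x=(1+o(1))(W+o(1)).
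\]
Let $W_0=\log(\gamma/(\beta_k+\theta_k))$. For each $\epsilon>0$ there is $\epsilon'>0$ such that, for large $s$, we have $sW'\le-\epsilon'$ when $W\ge W_0+\epsilon$, and $sW'\ge\epsilon'$ when $W\le W_0-\epsilon$. Since $\int^\infty ds/s=\infty$, it follows that $W\to W_0$ and $x\to\gamma/(\beta_k+\theta_k)$. Then $\bg=O(z/s)$, and the last part of Lemma~\ref{lem: scalar} gives~\eqref{eq: recursion}.
\end{proof}

\section{Identification of the limits}\label{sec: main}

We now combine the last two sections. The function $H$ is again the one in the condition~(H).

\begin{thm}\label{thm: main}
For an urn satisfying~\eqref{eq: standing}, the following are equivalent.
\begin{enumerate}
\item The condition {\rm(H)} holds.
\item Almost surely, $\bC_N^{(k)}/d_{N,k}$ converges to a finite positive vector $\bL_k$ for every $k\le K$.
\item The event in {\rm(ii)} has positive probability.
\end{enumerate}
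When they hold, there are random variables $V_k\in(0,\infty)$, one for each primary block, such that
\begin{equation}\label{eq: L}
\bL_k=\begin{cases}u_*^{-\alpha_k/\alpha_*}\,\bu_k,&\text{if }\alpha_*>0,\\ u_*^{-\beta_k/\beta_*}\,\bu_k,&\text{if }\alpha_*=0.\end{cases}
\end{equation}
Here $\bu_k=V_k\bpi^{(k)}$ if $k$ is primary, and $\bu_k=\bC_0^{(k)}$ if $k$ has character zero and no parent. For all other blocks, including the counter, $\bu_k$ is given by~\eqref{eq: gamma} and~\eqref{eq: recursion}.
\end{thm}

\begin{proof}
Define $s_N$, for large $N$, by $f_*(s_N)=N+1$. An elementary computation gives $f_k(s_N)\sim d_{N,k}$. We work at a sample point at which the conclusions of Theorem~\ref{thm: shadow} hold. Then Proposition~\ref{prop: ode} applies with $\bX$ in place of $\by$.

Assume (H). A block of character zero without a parent is constant in time. For the other blocks, Proposition~\ref{prop: ode} and induction on $k$ give
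\begin{equation}\label{eq: ct}
\frac{\bX^{(k)}(t)}{f_k(s(t))}\to\bu_k,\qquad k=1,\ldots,K,*.
\end{equation}
For the counter at $t=\tau_N$, this says that $f_*(s_N)/f_*(s(\tau_N))\to u_*$. If $\alpha_*>0$, it follows that $s(\tau_N)-s_N\to-\alpha_*^{-1}\log u_*$. If $\alpha_*=0$, it follows that $s(\tau_N)/s_N\to u_*^{-1/\beta_*}$. Substituting in~\eqref{eq: ct} proves (ii) and~\eqref{eq: L}.

Clearly (ii) implies (iii). Assume (iii), and choose the sample point in the event of (ii). We may suppose $\alpha_*>0$. Put $\sigma(t)=s_N$ for $\tau_N\le t<\tau_{N+1}$. Then $\bX^{(k)}(t)/f_k(\sigma(t))\to\bL_k$ for all $k\le K$. For the block $m$ with $H=H_m$, Proposition~\ref{prop: ode}(i) needs no hypothesis, and it shows that $\bX^{(m)}(t)e^{-\mu_ms(t)}$ also has a finite positive limit. Hence $\sigma(t)-s(t)$ converges. Therefore $\bX^{(k)}(t)/f_k(s(t))$ has a finite positive limit for every $k\le K$. The two parts of Proposition~\ref{prop: ode} now give (H1) and (H2).
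\end{proof}

\begin{rem}\label{rem: zero}
Initial counts equal to zero cause no difficulty, provided some active color is present. Delete the colors which can never appear. The others are all present after a finite stopping time, and the almost sure results apply from then on, with the rate pairs of the reduced urn.
\end{rem}

Say that a block is $L\log L$ if $\E[R_{ij}\log^+R_{ij}]<\infty$ for all colors $i,j$ of that block.

\begin{cor}\label{cor: llogl}
Assume~\eqref{eq: standing}.
\begin{enumerate}
\item If there is at most one driving block, the strong law holds.
\item If every driving block is $L\log L$, the strong law holds, with all $\theta_k=0$.
\item Suppose that some primary block is $L\log L$. Then the strong law holds if and only if every primary block is $L\log L$ and, for every resonant block, $(\mu_k-\mu_k(y))\log y$ has a finite limit as $y\to\infty$. This limit is $\mu_k\theta_k$.
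\end{enumerate}
\end{cor}

\begin{proof}
Part (i) is immediate. Let $\widehat\bzeta(y)$ be the right \PF eigenvector of $\bQ_k(y)$ with $\bpi^{(k)}\widehat\bzeta(y)=1$. Then $\mu_k-\mu_k(y)=\bpi^{(k)}(\bQ_k-\bQ_k(y))\widehat\bzeta(y)$. For $y\ge1$ this lies between two constant multiples of $\sum_{i,j}\E(R_{ij}-y)^+$, summed over the block. So $H_k$ is bounded, and then convergent, if and only if $\int^\infty(\mu_k-\mu_k(y))\,dy/y<\infty$, that is, if and only if the block is $L\log L$. This proves (ii).

In (iii) we may take $H$ convergent. Then (H1) says that all primary blocks are $L\log L$, and (H2) says that $\mu_k(H_k(\lambda s)-H_k(s))\to\theta_k\log\lambda$ for all $\lambda>1$. As $H_k'$ is nonnegative and nonincreasing, the latter is equivalent to $\mu_ksH_k'(s)\to\theta_k$, and it forces $\theta_k\ge0$. Finally, with $y=f_k(s)$, we have $\mu_ksH_k'(s)=(1+o(1))\,\mu_k^{-1}(\mu_k-\mu_k(y))\log y$.
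\end{proof}

For a balanced urn, $(\alpha_*,\beta_*)=(1,0)$ and $d_{N,k}=N^{\alpha_k}\log^{\beta_k}N$. In this case Theorem~\ref{thm: main} identifies the limits without the rearrangement and the extra assumption of \citet{DM}. The nondegeneracy and the $L^2$ convergence in their theorem are contained in the next proposition and in Theorem~\ref{thm: mom}. Let $\cT$ be the set of primary blocks of character $\alpha_*$.

\begin{prop}\label{prop: density}
Assume {\rm(H)} and $\alpha_*>0$.
\begin{enumerate}
\item The variables $V_k$ have a joint density.
\item If $\alpha_k=0$, then $\bL_k$ is nonrandom. If $0<\alpha_k<\alpha_*$, each coordinate of $\bL_k$ has a density. If $\alpha_k=\alpha_*$, each coordinate is either constant or has a density.
\item If $|\cT|\ge2$, the vector $\big(V_k/\sum_{l\in\cT}V_l\big)_{k\in\cT}$ has a density which is positive almost everywhere on the simplex.
\end{enumerate}
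\end{prop}

\begin{proof}
Write $\bX=\sum_l\bX^{[l]}$, where the summands are independent and $\bX^{[l]}$ starts from the $l$-th block of $\bC_0$ alone. Let $k$ be primary. The $k$-th block of $\bX^{[k]}$ is an urn with a single block, whose delay is $H_k$. By Theorem~\ref{thm: shadow} and Proposition~\ref{prop: ode}(i), applied with the present $H$, it is asymptotic to $V_k'e^{\mu_ks(t)}\bpi^{(k)}$ for some $V_k'\in(0,\infty)$.

Let $T$ be the time of the first draw in this smaller urn. Since $s(t+T)-s(t)\to T$, we have $V_k'=e^{-\mu_kT}V_k''$, where $T$ is exponential and independent of $V_k''$. So $V_k'$ has a density, which is positive at every $v>0$ with $\Prob(V_k''>v)>0$. For each $n$, with positive probability the smaller urn exceeds $n$ times its initial state at time $1$. In that case $V_k'$ dominates $e^{-\mu_k}$ times a sum of $n$ independent copies of itself. Hence $V_k'$ and $V_k''$ are unbounded, and the density is positive on $(0,\infty)$.

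The difference $V_k-V_k'$ and the variables $V_l$ with $l<k$ are functions of $(\bX^{[l]})_{l<k}$, which is independent of $V_k'$. Thus $V_k$ has a conditional density given the earlier $V_l$. This proves (i).

By~\eqref{eq: recursion}, $\bu_k$ is nonrandom if $\alpha_k=0$. Otherwise each of its coordinates is a nonzero linear form, with nonrandom coefficients, in those $V_l$ which have $\mu_l=\alpha_k$. Now (ii) follows from (i) and~\eqref{eq: L}.

No block of $\cT$ leads to another one. So $(V_k-V_k')_{k\in\cT}$ is independent of $(V_k')_{k\in\cT}$. Given the former vector, $(V_k)_{k\in\cT}$ has a density which is positive on a translate of the open positive orthant. Every ray with a positive direction meets this translate in a half line, and (iii) follows.
\end{proof}

In the setting of Theorem~2.3 of \citet{Z}, the vector in (iii) gives the limiting proportions of the blocks in $\cT$. Part (iii) thus proves the conjecture stated after that theorem: under $L\log L$, these proportions have densities with support $(0,1)$.

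We close this section with two examples, each with two colors of activity one.

\begin{exa}
Let $\bR_1=(1,1)$ and $\bR_2=(0,\xi)$, where $\E\xi=1$ and $\E(\xi-y)^+\sim\theta/\log y$ with $0<\theta<\infty$. The second block is resonant and is not $L\log L$. By Corollary~\ref{cor: llogl}(iii) the strong law holds nevertheless, and $u_*=u_2=V_1/(1+\theta)$. Hence $C_{N,1}\log N/N\to1+\theta$ almost surely. If $\xi$ is replaced by its mean, the limit is $1$.
\end{exa}

\begin{exa}
Let $\bR_1=(\xi_1,0)$ and $\bR_2=(0,\xi_2)$, with $\E\xi_1=\E\xi_2=1$ and, for large $y$,
\[
\E(\xi_1-y)^+=\frac1{\log y},\qquad\E(\xi_2-y)^+=\frac{1+\frac12\cos\log\log y}{\log y}.
\]
Both functions are eventually convex and decreasing, so such laws exist. Here $H_2(s)-H_1(s)-\frac12\sin\log s$ converges, and (H1) fails. Apply~\eqref{eq: ct} to each color separately, with its own delay, and note that $C_{N,1}+C_{N,2}\sim N$. We obtain
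\[
\frac{C_{N,1}}N=\frac{Wh_N}{1+Wh_N}+o(1),\qquad h_N=\exp\left(\tfrac12\sin\log\log N\right),
\]
where $W$ is a ratio of independent positive variables with densities. Along two subsequences on which $h_N$ has different limits, the ratio of the limits of $C_{N,1}/N$ is not constant. So no nonrandom scaling makes $C_{N,1}$ converge almost surely to a finite positive limit. In this sense Corollary~\ref{cor: order} cannot be improved.
\end{exa}

\section{Convergence of moments}\label{sec: mom}

In this section $\alpha_*>0$ and the replacements are bounded. All delays are then bounded, so (H) holds and we may take $H=0$ in~\eqref{eq: ct}. Let $\cS$ be the union of the blocks at which some path containing $\beta_*+1$ blocks of character $\alpha_*$ starts. No color outside $\cS$ adds balls to $\cS$, so the counts in $\cS$ form a Markov process. For every $i\in\cS$ there is $j\in\cS$ with $q_{ij}>0$. The counts in $\cS$ first change after an exponential time with rate
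\[
\chi=\sum_{i\in\cS}a_iC_{0,i}\Prob(R_{ij}>0\text{ for some }j\in\cS).
\]
If the urn is balanced or irreducible, $\cS$ contains all the colors $1,\ldots,D$.

\begin{thm}\label{thm: mom}
Let $\alpha_*>0$, let the replacements be bounded, and let $k\le K$ and $p>0$.
\begin{enumerate}
\item If $p\alpha_k<\chi$, then $\bC_N^{(k)}/d_{N,k}\to\bL_k$ in $L^p$.
\item If the block $k$ lies in $\cS$, the convergence holds in $L^p$ for every $p$.
\item If $k$ is primary and does not lie in $\cS$, and $p\alpha_k\ge\chi$, then $\bL_k\notin L^p$.
\end{enumerate}
\end{thm}

\begin{proof}
Constants may now depend on the exponents and on the initial state. We first show that, for $j$ in the block $k$ and every integer $q\ge1$,
\begin{equation}\label{eq: fixed}
\|X_j(t)\|_{L^q}\le Af_k(1+t).
\end{equation}
Let $Y=\bX^{(k)}\bzeta^{(k)}$ and let $G$ be the total count of the parents of $k$. The jumps are bounded, so all moments are finite at fixed times. Since $Y\ge Y(0)>0$,
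\[
\frac d{dt}\E Y^q\le q\mu_k\E Y^q+A\E\big[(\mu_k+G)Y^{q-1}\big].
\]
By H\"older's inequality, $\frac d{dt}\|Y\|_{L^q}\le\mu_k\|Y\|_{L^q}+A(\mu_k+\|G\|_{L^q})$. Thus
\[
\|Y(t)\|_{L^q}\le Ae^{\mu_kt}+A\int_0^te^{\mu_k(t-u)}\|G(u)\|_{L^q}\,du,
\]
and~\eqref{eq: fixed} follows by induction on $k$. By monotonicity it is uniform over bounded sets of initial states.

Next we bound $\tau_N$. By the branching property, $\bX(t)-\bX(0)$ is a sum of independent families. The initial balls of color $i$ found families at the points of a Poisson process of rate $a_iX_i(0)$. Each such family starts from a copy of $\bR_i$, which has one ball of color $*$, and evolves like $\bX$. Call a family $\epsilon$-fast if its counter at age $t$ is at least $\epsilon f_*(1+t)$ for all $t\ge0$. By~\eqref{eq: ct} and Remark~\ref{rem: zero}, a family which starts with a positive count in $\cS$ is almost surely $\epsilon$-fast for some $\epsilon>0$.

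Let $\rho$ be the rate at which the initial balls in $\cS$ found $\epsilon$-fast families, and choose $n_0$ with $\epsilon e^{\alpha_*n_0}\ge1$. If such a family is founded by time $n-n_0$, then $X_*(s_N+n)\ge f_*(s_N)=N+1$. Hence
\[
\Prob(\tau_N>s_N+n)\le e^{-\rho(n-n_0)},\qquad n\ge0.
\]
Using this, \eqref{eq: fixed} and H\"older's inequality, we get for every $\kappa\in(0,1)$
\begin{align*}
\E C_{N,j}^p&\le\E X_j(s_N)^p+\sum_{n\ge0}\E\big[X_j(s_N+n+1)^p;\ \tau_N>s_N+n\big]\\
&\le Af_k(s_N)^p\sum_{n\ge0}(n+3)^{p\beta_k}e^{(p\alpha_k-\kappa\rho)n}.
\end{align*}
So $C_{N,j}/d_{N,k}$ is bounded in $L^p$ whenever $p\alpha_k<\rho$. As $\epsilon\to0$, the rate $\rho$ increases to a limit which is at least $\chi$. The range $p\alpha_k<\chi$ is open, so (i) follows from uniform integrability.

For (ii), fix $\epsilon$ so small that each color of $\cS$ founds $\epsilon$-fast families at a positive rate. Then $\rho\ge\delta\sum_{i\in\cS}X_i(0)$. Restart the process at the first time at which the total count in $\cS$ is at least $M$. At that time the counts in $\cS$ are bounded by a constant depending on $M$, and they alone determine the law of the future of the block $k$. The $N$-th draw of the restarted process does not precede $\tau_N$. The preceding bound, applied conditionally with $\rho\ge\delta M$, gives boundedness in $L^p$ for $p\alpha_k<\delta M$. Since $M$ is arbitrary, (ii) follows.

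For (iii), trace the recursion~\eqref{eq: recursion} backward from the counter. It shows that $u_*$ is a linear form in the variables $V_l$ of those blocks of $\cT$ which lie in $\cS$. So $u_*$ depends only on the counts in $\cS$, and $u_*=e^{-\alpha_*T}u'$, where $T$ is exponential with rate $\chi$ and independent of $u'$. In the notation of the proof of Proposition~\ref{prop: density}, $V_k\ge V_k'$. The variable $V_k'$ is independent of $u_*$, because $\bX^{[k]}$ has no balls in $\cS$. Therefore
\[
\E\big[V_k^pu_*^{-p\alpha_k/\alpha_*}\big]\ge\E\big[(V_k')^p\big]\,\E\big[(u')^{-p\alpha_k/\alpha_*}\big]\,\E\big[e^{p\alpha_kT}\big]=\infty.\qedhere
\]
\end{proof}

The theorem gives the exact range of $L^p$ convergence for every primary block and every block in $\cS$. For the remaining blocks, part (i) is a sufficient condition, and we have not determined the exact range.

\begin{thebibliography}{99}
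\footnotesize

\bibitem[Asmussen and Hering(1983)]{AH}
S.~Asmussen and H.~Hering. \emph{Branching Processes}. Birkh\"auser, Boston, 1983.

\bibitem[Athreya(1969)]{A}
K.~B. Athreya. On a characteristic property of P\'olya's urn. \emph{Studia Sci. Math. Hungar.}, 4:31--35, 1969.

\bibitem[Athreya and Karlin(1968)]{AK}
K.~B. Athreya and S.~Karlin. Embedding of urn schemes into continuous time Markov branching processes and related limit theorems. \emph{Ann. Math. Statist.}, 39:1801--1817, 1968.

\bibitem[Bingham et~al.(1987)]{BGT}
N.~H. Bingham, C.~M. Goldie and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem[Bose et~al.(2009)]{BDM}
A.~Bose, A.~Dasgupta and K.~Maulik. Strong laws for balanced triangular urns. \emph{J. Appl. Probab.}, 46:571--584, 2009.

\bibitem[Dasgupta and Maulik(2011)]{DM}
A.~Dasgupta and K.~Maulik. Strong laws for urn models with balanced replacement matrices. \emph{Electron. J. Probab.}, 16:1723--1749, 2011. arXiv:1010.5348.

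\bibitem[Desmarais(2026)]{De}
C.~Desmarais. Moments of P\'olya urns balanced in expectation. arXiv:2603.17804, 2026.

\bibitem[Gangopadhyay and Maulik(2019)]{GM}
U.~Gangopadhyay and K.~Maulik. Almost sure convergence of randomized urn models with application to elephant random walk. arXiv:1909.10862, 2019.

\bibitem[Gouet(1997)]{G}
R.~Gouet. Strong convergence of proportions in a multicolor P\'olya urn. \emph{J. Appl. Probab.}, 34:426--435, 1997.

\bibitem[Hoppe(1976)]{Ho}
F.~M. Hoppe. Supercritical multitype branching processes. \emph{Ann. Probab.}, 4:393--401, 1976.

\bibitem[Janson(2006)]{J06}
S.~Janson. Limit theorems for triangular urn schemes. \emph{Probab. Theory Related Fields}, 134:417--452, 2006.

\bibitem[Janson(2024)]{J24}
S.~Janson. Almost sure and moment convergence for triangular P\'olya urns. arXiv:2402.01299, 2024.

\bibitem[Kesten and Stigum(1967)]{KS}
H.~Kesten and B.~P. Stigum. Limit theorems for decomposable multi-dimensional Galton-Watson processes. \emph{J. Math. Anal. Appl.}, 17:309--338, 1967.

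\bibitem[Michel et~al.(2005)]{MMP}
P.~Michel, S.~Mischler and B.~Perthame. General relative entropy inequality: an illustration on growth models. \emph{J. Math. Pures Appl.}, 84:1235--1260, 2005.

\bibitem[Zhang(2022)]{Z}
L.-X. Zhang. Convergence of randomized urn models with irreducible and reducible replacement policy. arXiv:2204.04810, 2022.

\bibitem[Zhang et~al.(2014)]{ZHCC}
L.-X. Zhang, F.~Hu, S.~H. Cheung and W.~S. Chan. Asymptotic properties of multicolor randomly reinforced P\'olya urns. \emph{Adv. in Appl. Probab.}, 46:585--602, 2014.

\end{thebibliography}

\end{document}
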